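\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}

\title{The Cyclic Flats of a Polymatroid on an Arbitrary\\ Lattice of Finite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

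\begin{document}
\maketitle

\begin{abstract}
We give a cyclic flat cryptomorphism for real-valued polymatroids on any lattice of finite length. It extends the theorem of Alfarano and Byrne for $q$-matroids and its later generalizations, which require a modular lattice. We use the three classical axioms and one new axiom, and we determine exactly when the new one can be omitted. For $q$-polymatroids we replace it by local conditions, which can be checked in time polynomial in the number of points and cyclic flats. On general modular lattices we show that the corresponding recognition problem is coNP-hard.
\end{abstract}

\section*{Introduction}

A flat of a matroid is \emph{cyclic} if it is a union of circuits. Brylawski \cite{brylawski} observed that a matroid can be recovered from its cyclic flats and their ranks. Sims \cite{sims} and, independently, Bonin and de Mier \cite{bonin} found three axioms that say when a lattice of sets with prescribed ranks arises in this way. Csirmaz \cite{csirmaz} extended their theorem to polymatroids, for which the ranks of the singletons have to be recorded as well; see also \cite{bcf}.

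Alfarano and Byrne \cite{ab} proved that the same three axioms, with dimension in place of cardinality, characterize the cyclic flats of a $q$-matroid. Cyclic flats were then used by Gluesing-Luerssen and Jany \cite{gj} to decompose $q$-matroids into direct sums. It is asked in \cite{ab} whether Csirmaz's theorem has an analogue for the $q$-polymatroids of \cite{gorla,shiromoto}. The obstacle identified there is that the ranks of the one-dimensional spaces need not extend to a modular function.

The two most general results that we know of are the following, and neither contains the other. Byrne and Fulcher \cite{bf} answered the question above, giving six cyclic flat axioms for real-valued polymatroids on a finite \emph{complemented modular} lattice. Recently, Alfarano and Degen \cite{ad} showed that the three classical axioms remain valid on every finite \emph{modular} lattice, for rank functions that are integer-valued and increase by at most one along each cover. Neither result applies to a non-modular lattice, or to a general polymatroid on the lattice of submodules of $(\Z/4\Z)^n$.

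In this paper we remove these restrictions. Our main result, Theorem~\ref{thm:main}, is a cryptomorphism for all real-valued polymatroids on any lattice of finite length. The lattice need not be modular, complemented, graded or finite. We put weights on the join-irreducible elements, and we replace the missing modular function by two functions $\mu\leq\delta$ on intervals. The three classical axioms keep their form when codimension is replaced by $\delta$, and a fourth axiom governs the intervals on which $\mu<\delta$. The cryptomorphisms of \cite{ab,ad,bonin,csirmaz,sims} are special cases, and in the setting of \cite{bf} we characterize the same objects as that paper does.

The fourth axiom refers to arbitrary elements of the lattice, so we also study how far it can be avoided. It is redundant precisely when the lattice is modular and the weights come from a strictly increasing modular function (Theorem~\ref{thm:three}). For the cyclic flats of \cite{bf}, and so for $q$-polymatroids, it can be replaced by conditions on at most three atoms, which gives a polynomial-time test (Theorem~\ref{thm:local} and Corollary~\ref{cor:poly}). This last improvement does not extend to all modular lattices, where the recognition problem is coNP-hard even with only two cyclic flats (Theorem~\ref{thm:hard}).

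The paper is arranged as follows. Section~\ref{sec:background} contains the basic definitions. In Section~\ref{sec:cyclic} we define cyclic elements and prove that the cyclic flats form a lattice from which the rank function can be computed. The cryptomorphism is established in Section~\ref{sec:crypto}. Section~\ref{sec:modular} contains the three results on the fourth axiom, and Section~\ref{sec:final} has some closing comments.

\paragraph{Notation} We let $\mL$ be a lattice of finite length, that is, one whose chains have bounded length. Its join and meet are $\vee$ and $\wedge$, and its least and greatest elements are $\zero$ and $\one$. We write $H\lessdot X$ if $X$ covers $H$, and we then call $H$ a lower cover of $X$. The set of join-irreducible elements of $\mL$ is denoted by $\mJ$. These are the elements $j$ with exactly one lower cover, which we denote by $j_*$. For standard facts on lattices we refer to \cite{birkhoff}.

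\section{Background}\label{sec:background}

We begin with polymatroids on a lattice, defined as in \cite{bf}, and with the weights that bound them.

\begin{definition}
A \textbf{polymatroid} on $\mL$ is a function $\rho:\mL\to\R$ such that, for all $A,B\in\mL$:
\begin{itemize}
\item[(R1)] $\rho(\zero)=0$.
\item[(R2)] $A\leq B\Rightarrow\rho(A)\leq\rho(B)$.
\item[(R3)] $\rho(A\vee B)+\rho(A\wedge B)\leq\rho(A)+\rho(B)$.
\end{itemize}
A \textbf{weight} is a function $f:\mJ\to\R_{\geq0}$. The \textbf{natural weight} of $\rho$ is $f_\rho(j):=\rho(j)-\rho(j_*)$, and $\rho$ is called \textbf{$f$-bounded} if $f_\rho\leq f$.
\end{definition}

Every polymatroid is bounded by its natural weight, so boundedness is no restriction. We allow other weights because both conventions occur in the literature. The papers \cite{bf,csirmaz} use the natural weight, whereas a $q$-matroid is an integer-valued polymatroid on the lattice of subspaces of $\F_q^n$ that is bounded by the constant weight $1$. From now on, $f$ is a fixed weight.

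The next function extends the minimum total weight of a spanning set of atoms, which is used in \cite{bf}.

\begin{definition}
Let $A\leq B$. A \textbf{path} from $A$ to $B$ is a possibly empty sequence $j_1,\dots,j_k\in\mJ$ such that the elements $X_i:=A\vee j_1\vee\dots\vee j_i$ satisfy $X_k=B$ and $(j_i)_*\leq X_{i-1}$ for $1\leq i\leq k$. We let $\mu(A,B)$ be the infimum of $f(j_1)+\dots+f(j_k)$ over all such paths.
\end{definition}

\begin{lemma}\label{lem:mu}
Let $A\leq B\leq C$ and $W$ be elements of $\mL$.
\begin{enumerate}
\item[(1)] If $A<B$, then some $j\in\mJ$ satisfies $j\leq B$, $j\nleq A$ and $j_*\leq A$. In particular, $\mu$ is finite.
\item[(2)] $\mu(A,C)\leq\mu(A,B)+\mu(B,C)$ and $\mu(A\vee W,B\vee W)\leq\mu(A,B)$.
\item[(3)] If $\rho$ is an $f$-bounded polymatroid, then $\rho(B)-\rho(A)\leq\mu(A,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $j$ be minimal subject to $j\leq B$ and $j\nleq A$. Every $Y<j$ satisfies $Y\leq j\wedge A<j$, so $j\wedge A$ is the only lower cover of $j$. Replacing $A$ by $A\vee j$ and repeating, we obtain a path from $A$ to $B$.

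(2) Paths can be concatenated, and a path from $A$ to $B$ is also a path from $A\vee W$ to $B\vee W$.

(3) If $j_*\leq X$, then $\rho(X\vee j)-\rho(X)\leq\rho(j)-\rho(X\wedge j)\leq\rho(j)-\rho(j_*)\leq f(j)$. Now sum along a path.
\end{proof}

An element $F$ is a \textbf{flat} of a polymatroid $\rho$ if $\rho(X)>\rho(F)$ for all $X>F$. The following facts are well known; see for instance \cite{wild}.

\begin{lemma}\label{lem:cl}
For each $X\in\mL$ there is a least flat $\cl(X)$ above $X$, and $\rho(\cl(X))=\rho(X)$. The meet of two flats is a flat.
\end{lemma}
\begin{proof}
Let $Y$ be maximal subject to $Y\geq X$ and $\rho(Y)=\rho(X)$. Then $Y$ is a flat. If $F\geq X$ is a flat, then $\rho(F\vee Y)\leq\rho(F)+\rho(Y)-\rho(X)=\rho(F)$, so $Y\leq F$. For flats $F,G$, this gives $\cl(F\wedge G)\leq F\wedge G$.
\end{proof}

\section{Cyclic Elements and Cyclic Flats}\label{sec:cyclic}

A set is cyclic in a matroid if no coloop can be removed from it. In this section we first single out the covers of $\mL$ that can play the role of such a removal. They depend only on $\mL$ and $f$.

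\subsection{Uniform Covers}

\begin{definition}\label{def:uniform}
Let $t>0$. A cover $H\lessdot X$ is \textbf{uniform of weight $t$} if the following hold.
\begin{itemize}
\item[(U1)] $Y\wedge H\lessdot Y$ for every $Y\leq X$ with $Y\nleq H$.
\item[(U2)] $f(j)=t$ for every $j\in\mJ$ with $j\leq X$ and $j\nleq H$.
\end{itemize}
A \textbf{uniform chain} from $A$ to $B$ is a chain $A=X_0\lessdot\dots\lessdot X_k=B$, with $k\geq0$, all of whose covers are uniform. Its weight is the sum of their weights.
\end{definition}

By Lemma~\ref{lem:mu}(1), a uniform cover has only one weight. Condition (U1) is the familiar requirement that $H$ be a modular coatom of $[\zero,X]$; cf.\ \cite{stanley}. It always holds if $\mL$ is modular, or just lower semimodular.

\begin{lemma}\label{lem:restrict}
Let $H\lessdot X$ be uniform of weight $t$. Then $\mu(H,X)\leq t$. Moreover, for each $W\in\mL$ one of the following holds.
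\begin{enumerate}
\item[(a)] $H\wedge W=X\wedge W$.
\item[(b)] $H\wedge W\lessdot X\wedge W$ is a uniform cover of weight $t$, and $H\vee W=X\vee W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $j$ of Lemma~\ref{lem:mu}(1) is by itself a path from $H$ to $X$, and $f(j)=t$. Suppose that (a) fails, so that $X\wedge W\nleq H$. If $Y\leq X\wedge W$ and $Y\nleq H\wedge W$, then $Y\nleq H$. Hence $Y\wedge(H\wedge W)=Y\wedge H\lessdot Y$, and $f(Y)=t$ if $Y\in\mJ$. The choice $Y=X\wedge W$ shows that $H\wedge W\lessdot X\wedge W$, and we have just checked that this cover is uniform of weight $t$. Finally, $H\vee(X\wedge W)=X$, so $H\vee W=X\vee W$.
\end{proof}

In particular, if we take the meet of a uniform chain with $W$ and delete repetitions, we obtain a uniform chain.

\begin{lemma}\label{lem:jh}
Suppose that there is a uniform chain from $A$ to $B$. Then there is one from $A$ to every element of $[A,B]$, and all uniform chains from $A$ to $B$ have the same weight.
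\end{lemma}
\begin{proof}
The first claim follows by taking meets. For the second we use the Jordan--H\"older argument, by induction on the length of $[A,B]$. The case $A=B$ is trivial. Let two uniform chains end in $H\lessdot B$ and $H'\lessdot B$, with weights $t$ and $t'$. If $H=H'$, we are done by induction. Otherwise, by Lemma~\ref{lem:restrict}, $H\wedge H'\lessdot H$ is uniform of weight $t'$ and $H\wedge H'\lessdot H'$ is uniform of weight $t$. Let $s$ be the weight of a uniform chain from $A$ to $H\wedge H'$. By the induction hypothesis for $H$ and $H'$, both of the given chains have weight $s+t+t'$.
\end{proof}

\begin{definition}
For $A\leq B$, let $\delta(A,B)$ be the weight of a uniform chain from $A$ to $B$, and let $\delta(A,B):=\infty$ if there is no such chain.
\end{definition}

Note that $\delta(A,B)=0$ if and only if $A=B$. For $A\leq B\leq C$, concatenation gives
\begin{equation}\label{eq:triangle}
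\delta(A,C)\leq\delta(A,B)+\delta(B,C),
\end{equation}
with equality if the right-hand side is finite. On a subspace lattice with $f=1$, both $\mu(A,B)$ and $\delta(A,B)$ are equal to $\dim(B/A)$. The next inequality is our substitute for the dimension formula.

\begin{lemma}\label{lem:split}
For all $A\leq B$ and $W$ in $\mL$, we have
\[
\delta(A\wedge W,B\wedge W)+\mu(A\vee W,B\vee W)\leq\delta(A,B).
\]
In particular, $\mu(A,B)\leq\delta(A,B)$.
\end{lemma}
\begin{proof}
We may assume that $\delta(A,B)$ is finite. By \eqref{eq:triangle} and Lemma~\ref{lem:mu}(2), it is enough to treat a single uniform cover $A\lessdot B$, say of weight $t$. In case (a) of Lemma~\ref{lem:restrict}, the first term is $0$ and the second is at most $\mu(A,B)\leq t$. In case (b), the first term is $t$ and the second is $0$. For the last claim take $W=\zero$.
\end{proof}

\subsection{Cyclic Elements}

For the rest of this section, $\rho$ is an $f$-bounded polymatroid on $\mL$. By Lemmas~\ref{lem:mu}(3) and~\ref{lem:restrict}, $\rho$ increases by at most $t$ along a uniform cover of weight $t$.

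\begin{definition}\label{def:cyclic}
A cover $H\lessdot X$ is \textbf{free} if it is uniform of weight $\rho(X)-\rho(H)$. An element $X$ is \textbf{cyclic} (with respect to $f$) if no cover $H\lessdot X$ is free.
\end{definition}

\begin{remark}\label{rem:compare}
This agrees with the earlier definitions. If $\mL$ is modular, $f=1$ and $\rho$ is integer-valued, then $X$ is cyclic if and only if $\rho(H)=\rho(X)$ for all $H\lessdot X$, as in \cite{ab,ad}. If $\mL$ is complemented and modular, then $\mJ$ is the set of atoms. For $f=f_\rho$, an element $X$ is then cyclic if and only if, for each $H\lessdot X$, either $\rho(H)=\rho(X)$ or $\rho(X)-\rho(H)<\rho(a)$ for some atom $a\leq X$ with $a\nleq H$. This is the definition of Byrne and Fulcher \cite{bf}, on which ours is modelled, and on a Boolean lattice it is that of \cite{csirmaz}.
\end{remark}

Condition (U1) is invisible in the modular case. The next example shows why we impose it.

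\begin{example}
Let $\mL$ consist of the subsets of $\{1,2,3,4\}$ whose size is not $3$, and let $\rho(X)$ count how many of the sets $\{1,2\}$ and $\{3,4\}$ meet $X$. Then $\rho$ is a polymatroid with natural weight $1$, and its flats are $\zero$, $\{1,2\}$, $\{3,4\}$ and $\one$. All four are cyclic with respect to this weight. If we omitted (U1), or applied either definition of Remark~\ref{rem:compare} literally, then the cover $\{1,2\}\lessdot\one$ would prevent $\one$ from being cyclic. The three remaining flats do not form a lattice.
\end{example}

\begin{lemma}\label{lem:strict}
If $C$ is cyclic and $A<C$, then $\rho(C)-\rho(A)<\delta(A,C)$.
\end{lemma}
\begin{proof}
We may assume that there is a uniform chain from $A$ to $C$. Along each of its covers $\rho$ increases by at most the weight, and along the last one by strictly less.
\end{proof}

\begin{proposition}\label{prop:cyc}
For each $X\in\mL$ there is a greatest cyclic element $\cyc(X)$ below $X$, and
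\begin{equation}\label{eq:cyc}
\rho(X)=\rho(\cyc(X))+\delta(\cyc(X),X).
\end{equation}
\end{proposition}
\begin{proof}
Let $H\lessdot X$ be free of weight $t$, and let $C\leq X$ with $C\nleq H$. By Lemma~\ref{lem:restrict}, the cover $C\wedge H\lessdot C$ is uniform of weight $t$. By (R3),
\[
t=\rho(X)-\rho(H)\leq\rho(C)-\rho(C\wedge H)\leq t,
\]
so this cover is free and $C$ is not cyclic. Thus every cyclic element below $X$ lies below $H$. Now descend from $X$ along free covers for as long as possible. We arrive at a cyclic element that lies above every cyclic element of $[\zero,X]$, and the chain that we have traversed gives \eqref{eq:cyc}.
\end{proof}

\subsection{Cyclic Flats}

We write $\mZ(\rho,f)$ for the set of \textbf{cyclic flats}, that is, the flats of $\rho$ that are cyclic with respect to $f$. With Proposition~\ref{prop:cyc} available, the next two results follow the pattern of \cite{ab,ad,bf,gj}.

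\begin{proposition}\label{prop:lattice}
If $C$ is cyclic and $F$ is a flat, then $\cl(C)$ and $\cyc(F)$ are cyclic flats. The set $\mZ(\rho,f)$, with the order of $\mL$, is a lattice with least element $\cl(\zero)$. The join and meet of $F$ and $G$ in this lattice are $\cl(F\vee G)$ and $\cyc(F\wedge G)$.
\end{proposition}
\begin{proof}
We have $C\leq\cyc(\cl(C))\leq\cl(C)$, so these three elements have the same rank, and \eqref{eq:cyc} gives $\cyc(\cl(C))=\cl(C)$. Hence $\cl(\cyc(F))$ is a cyclic element below $F$, and so it equals $\cyc(F)$.

If $F$ and $G$ are cyclic flats, then $\cyc(F\vee G)$ lies above both, so $F\vee G$ is cyclic. Also, $F\wedge G$ is a flat. Therefore $\cl(F\vee G)$ and $\cyc(F\wedge G)$ are cyclic flats. They are the least upper bound and the greatest lower bound by Lemma~\ref{lem:cl} and Proposition~\ref{prop:cyc}. Finally, $\zero$ is cyclic, so $\cl(\zero)$ is the least cyclic flat.
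\end{proof}

\begin{proposition}\label{prop:formula}
For every $X\in\mL$, we have
\[
\rho(X)=\min\{\rho(Z)+\delta(Z\wedge X,X)\mid Z\in\mZ(\rho,f)\}.
\]
\end{proposition}
\begin{proof}
For every $Z$ we have $\rho(X)\leq\rho(Z\wedge X)+\mu(Z\wedge X,X)\leq\rho(Z)+\delta(Z\wedge X,X)$. Now let $C=\cyc(X)$ and $Z=\cl(C)$. Since $C\leq Z\wedge X$, we have $\cyc(Z\wedge X)=C$ and $\rho(Z\wedge X)=\rho(C)$. Applying \eqref{eq:cyc} to $Z\wedge X$ gives $Z\wedge X=C$, and applying it to $X$ shows that equality holds for this $Z$.
\end{proof}

\section{The Cyclic Flat Axioms}\label{sec:crypto}

In this section we characterize the ranked lattices that occur in Proposition~\ref{prop:lattice}.

\begin{definition}\label{def:axioms}
A \textbf{ranked lattice} in $\mL$ is a pair $(\mZ,\lambda)$, where $\mZ\subseteq\mL$ is nonempty and is a lattice under the order of $\mL$, and $\lambda:\mZ\to\R$. We write $\sqcup$, $\sqcap$ and $0_\mZ$ for the join, meet and least element of $\mZ$. The \textbf{cyclic flat axioms} are the following.
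\begin{description}
\item[(Z1)] $\lambda(0_\mZ)=0$.
\item[(Z2)] For all $G<F$ in $\mZ$,
\[
0<\lambda(F)-\lambda(G)<\delta(G,F).
\]
\item[(Z3)] For all $F,G\in\mZ$,
\[
\lambda(F)+\lambda(G)\geq\lambda(F\sqcup G)+\lambda(F\sqcap G)+\delta(F\sqcap G,F\wedge G).
\]
\item[(Z4)] If $Z\in\mZ$, $X\geq Z$ and $\mu(Z,X)<\delta(Z,X)$, then there is $Z'\in\mZ$ with $Z'>Z$ and
\[
\lambda(Z')+\mu(Z',Z'\vee X)\leq\lambda(Z)+\mu(Z,X).
\]
\end{description}
\end{definition}

The value of $\delta$ may be infinite in (Z2) and (Z4), while (Z3) forces $\delta(F\sqcap G,F\wedge G)$ to be finite.

\begin{theorem}\label{thm:necessary}
The cyclic flats of an $f$-bounded polymatroid $\rho$, with their ranks, satisfy (Z1)--(Z4).
\end{theorem}
\begin{proof}
(Z1) holds since $0_\mZ=\cl(\zero)$. In (Z2), the first inequality holds because $G$ is a flat, and the second is Lemma~\ref{lem:strict}. By Proposition~\ref{prop:lattice} and \eqref{eq:cyc}, the right-hand side of (Z3) equals $\rho(F\vee G)+\rho(F\wedge G)$, so (Z3) follows from (R3).

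For (Z4), let $C=\cyc(X)$, so that $C\geq Z$. If $C=Z$, then $\delta(Z,X)=\rho(X)-\rho(Z)\leq\mu(Z,X)$, contrary to assumption. Thus $Z':=\cl(C)$ is a cyclic flat with $Z'>Z$. By Lemma~\ref{lem:split},
\[
\rho(Z')+\mu(Z',Z'\vee X)\leq\rho(C)+\delta(C,X)=\rho(X)\leq\rho(Z)+\mu(Z,X).\qedhere
\]
\end{proof}

For the converse, we fix a ranked lattice $(\mZ,\lambda)$ that satisfies (Z1)--(Z4). Note that $\lambda\geq0$. As in \cite{ab,csirmaz}, we take the reconstruction formula as a definition. For $X\in\mL$ and $Z\in\mZ$, set
\begin{equation}\label{eq:rhoZ}
\varphi_X(Z):=\lambda(Z)+\delta(Z\wedge X,X),\qquad\rho_\mZ(X):=\inf_{Z\in\mZ}\varphi_X(Z).
\end{equation}
In particular, $\rho_\mZ(X)\leq\lambda(Z)$ whenever $X\leq Z$. The next lemma is the only place where (Z4) is used.

\begin{lemma}\label{lem:lipschitz}
The function $\rho_\mZ$ is finite and satisfies (R1) and (R2). Moreover,
\[
\rho_\mZ(B)\leq\rho_\mZ(A)+\mu(A,B)\quad\text{for all }A\leq B.
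\]
\end{lemma}
\begin{proof}
We have $0\leq\rho_\mZ(\zero)\leq\lambda(0_\mZ)=0$. If $A\leq B$, then Lemma~\ref{lem:split}, with $W=A$, gives $\delta(Z\wedge A,A)\leq\delta(Z\wedge B,B)$ for every $Z$. This proves (R2).

We claim that
\begin{equation}\label{eq:claim}
\rho_\mZ(X)\leq\lambda(Z)+\mu(Z,X)\quad\text{for all }Z\in\mZ\text{ and }X\geq Z.
\end{equation}
Since $\mL$ has finite length, we may assume the claim for all elements of $\mZ$ strictly above $Z$. If $\mu(Z,X)=\delta(Z,X)$, the right-hand side is $\varphi_X(Z)$ and we are done. Otherwise, the element $Z'$ of (Z4) gives
\[
\rho_\mZ(X)\leq\rho_\mZ(Z'\vee X)\leq\lambda(Z')+\mu(Z',Z'\vee X)\leq\lambda(Z)+\mu(Z,X).
\]
This proves \eqref{eq:claim}. Taking $X=\one$ shows that $\rho_\mZ$ is finite.

Now let $A\leq B$ and $Z\in\mZ$. By \eqref{eq:claim} and Lemmas~\ref{lem:mu}(2) and~\ref{lem:split},
\begin{align*}
\rho_\mZ(B)\leq\rho_\mZ(Z\vee B)&\leq\lambda(Z)+\mu(Z,Z\vee A)+\mu(Z\vee A,Z\vee B)\\
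&\leq\lambda(Z)+\delta(Z\wedge A,A)+\mu(A,B).
\end{align*}
It remains to take the infimum over $Z$.
\end{proof}

\begin{proposition}\label{prop:submodular}
The function $\rho_\mZ$ is an $f$-bounded polymatroid.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lipschitz}, $\rho_\mZ(j)-\rho_\mZ(j_*)\leq\mu(j_*,j)\leq f(j)$ for $j\in\mJ$, so only (R3) has to be shown. Write $\sigma(X,Y):=\rho_\mZ(X\vee Y)+\rho_\mZ(X\wedge Y)$. This function is symmetric, and it is monotone in each argument. For $A\leq B$ and any $W$, Lemmas~\ref{lem:lipschitz} and~\ref{lem:split} give
\[
\sigma(B,W)-\sigma(A,W)\leq\mu(A\vee W,B\vee W)+\delta(A\wedge W,B\wedge W)\leq\delta(A,B).
\]
Let $F,G\in\mZ$. Applying this bound once in each argument, and then monotonicity, we get
\[
\sigma(X,Y)\leq\sigma(F,G)+\delta(F\wedge X,X)+\delta(G\wedge Y,Y).
\]
By (Z3),
\[
\sigma(F,G)\leq\varphi_{F\vee G}(F\sqcup G)+\varphi_{F\wedge G}(F\sqcap G)\leq\lambda(F)+\lambda(G).
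\]
Hence $\sigma(X,Y)\leq\varphi_X(F)+\varphi_Y(G)$, and (R3) follows on taking the infimum over $F$ and $G$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $F,G\in\mZ$ are distinct, then $\varphi_F(G)>\lambda(F)$. In particular, $\rho_\mZ(F)=\lambda(F)$ for all $F\in\mZ$.
\end{lemma}
\begin{proof}
If $F<G$, then $\varphi_F(G)=\lambda(G)>\lambda(F)$ by (Z2). Otherwise $F\sqcap G<F$, and (Z2) and \eqref{eq:triangle} give
\[
\lambda(F)-\lambda(F\sqcap G)<\delta(F\sqcap G,F\wedge G)+\delta(F\wedge G,F).
\]
Together with (Z3), this yields $\lambda(F)\leq\lambda(F\sqcup G)<\lambda(G)+\delta(F\wedge G,F)=\varphi_F(G)$. The last claim follows since $\varphi_F(F)=\lambda(F)$.
\end{proof}

The following lemma is needed only when $\mZ$ is infinite.

\begin{lemma}\label{lem:attained}
The infimum in \eqref{eq:rhoZ} is attained for every $X\in\mL$.
\end{lemma}
\begin{proof}
Let $F,G\in\mZ$, and put $F'=F\wedge X$ and $G'=G\wedge X$. By \eqref{eq:triangle} and Lemmas~\ref{lem:split} and~\ref{lem:lipschitz},
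\begin{align*}
\varphi_X(F\sqcap G)&\leq\lambda(F\sqcap G)+\delta(F\sqcap G,F\wedge G)+\delta(F'\wedge G',F')+\delta(F',X),\\
\rho_\mZ(X)&\leq\lambda(F\sqcup G)+\mu(F'\vee G',X).
\end{align*}
Lemma~\ref{lem:split} also gives $\delta(F'\wedge G',F')+\mu(F'\vee G',X)\leq\delta(G',X)$. Adding the two inequalities and using (Z3), we see that the nonnegative function $e(Z):=\varphi_X(Z)-\rho_\mZ(X)$ satisfies $e(F\sqcap G)\leq e(F)+e(G)$.

Choose $Z_1,Z_2,\ldots\in\mZ$ with $e(Z_i)\leq2^{-i}$. For each $n$, the decreasing sequence $Z_n\sqcap\dots\sqcap Z_k$, $k\geq n$, is eventually equal to some $M_n\in\mZ$, and $e(M_n)\leq2^{1-n}$. The sequence $M_1\leq M_2\leq\cdots$ is also eventually constant, and its final value $M$ satisfies $e(M)=0$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
The cyclic flats of $\rho_\mZ$ are exactly the elements of $\mZ$.
\end{theorem}
\begin{proof}
Let $C$ be a cyclic flat of $\rho_\mZ$. By Lemmas~\ref{lem:unique} and~\ref{lem:attained}, there is $G\in\mZ$ with
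\[
\rho_\mZ(C)=\rho_\mZ(G)+\delta(G\wedge C,C)\geq\rho_\mZ(G\wedge C)+\delta(G\wedge C,C).
\]
Since $C$ is cyclic, Lemma~\ref{lem:strict} forces $G\wedge C=C$. Thus $C\leq G$ and $\rho_\mZ(C)=\rho_\mZ(G)$. Since $C$ is a flat, $C=G\in\mZ$.

Conversely, let $F\in\mZ$. By Proposition~\ref{prop:formula}, there is a cyclic flat $G$ of $\rho_\mZ$ such that $\rho_\mZ(F)=\rho_\mZ(G)+\delta(G\wedge F,F)$. We have just shown that $G\in\mZ$, so this equation reads $\lambda(F)=\varphi_F(G)$. By Lemma~\ref{lem:unique}, $F=G$.
\end{proof}

We can now state the cryptomorphism.

\begin{theorem}\label{thm:main}
Let $\mL$ be any lattice of finite length and let $f$ be any weight on $\mL$.
\begin{enumerate}
\item[(1)] Passing to the cyclic flats and their ranks is a bijection from the $f$-bounded polymatroids on $\mL$ to the ranked lattices in $\mL$ that satisfy (Z1)--(Z4). Its inverse is given by
\[
\rho_\mZ(X)=\min\{\lambda(Z)+\delta(Z\wedge X,X)\mid Z\in\mZ\}.
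\]
If $f$ is integer-valued, then $\rho_\mZ$ is integer-valued if and only if $\lambda$ is.
\item[(2)] Under this bijection, $f$ is the natural weight of $\rho_\mZ$ if and only if the following holds.
\begin{description}
\item[(Z5)] $\rho_\mZ(j_*)+f(j)\leq\lambda(Z)$ for all $j\in\mJ$ and $Z\in\mZ$ with $j\leq Z$.
\end{description}
\end{enumerate}
Hence the polymatroids on $\mL$ are in bijection with the triples $(\mZ,\lambda,f)$ that satisfy (Z1)--(Z5).
\end{theorem}
\begin{proof}
The map in (1) is well defined by Proposition~\ref{prop:lattice} and Theorem~\ref{thm:necessary}, and it is injective by Proposition~\ref{prop:formula}. It is surjective, with the stated inverse, by Proposition~\ref{prop:submodular}, Lemmas~\ref{lem:unique} and~\ref{lem:attained}, and Theorem~\ref{thm:sufficient}. The claim on integrality is read off from the formula.

If $f$ is the natural weight, then (Z5) is an instance of (R2). Conversely, assume (Z5) and let $j\in\mJ$. If $j$ is not cyclic, then $j_*\lessdot j$ is free, so $\rho_\mZ(j)-\rho_\mZ(j_*)=f(j)$. If $j$ is cyclic, then (Z5) with $Z=\cl(j)$ gives $\rho_\mZ(j)-\rho_\mZ(j_*)\geq f(j)$, and equality holds because $\rho_\mZ$ is $f$-bounded.
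\end{proof}

\section{Modular Lattices and \texorpdfstring{$q$}{q}-Polymatroids}\label{sec:modular}

Axiom (Z4) is the only one that is quantified over arbitrary elements of $\mL$. In this section we determine when it can be omitted, we make it local on complemented modular lattices, and we show that this cannot be done on all modular lattices.

\subsection{When Three Axioms Suffice}

A \textbf{length function} on $\mL$ is a strictly increasing function $\ell:\mL\to\R$ with $\ell(\zero)=0$ that satisfies (R3) with equality.

\begin{theorem}\label{thm:three}
The following are equivalent.
\begin{enumerate}
\item[(1)] Every ranked lattice in $\mL$ that satisfies (Z1)--(Z3) is the ranked lattice of cyclic flats of an $f$-bounded polymatroid.
\item[(2)] $\mu(A,B)=\delta(A,B)$ for all $A\leq B$.
\item[(3)] $\mL$ is modular and has a length function $\ell$ with $f(j)=\ell(j)-\ell(j_*)$ for all $j\in\mJ$.
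\end{enumerate}
In this case, $\delta(A,B)=\ell(B)-\ell(A)$ for all $A\leq B$.
\end{theorem}
\begin{proof}
$(1)\Leftrightarrow(2)$: For each $A$, the ranked lattice $\mZ=\{A\}$ with $\lambda(A)=0$ satisfies (Z1)--(Z3). It satisfies (Z4) only if $\mu(A,B)=\delta(A,B)$ for all $B\geq A$. Conversely, (2) makes (Z4) vacuous. Now apply Theorem~\ref{thm:main}.

$(2)\Rightarrow(3)$: As $\delta$ is finite, equality holds in \eqref{eq:triangle}. So $\ell(X):=\delta(\zero,X)$ satisfies $\ell(B)-\ell(A)=\delta(A,B)$. In particular, $\ell$ is strictly increasing and $\ell(j)-\ell(j_*)=f(j)$. Two applications of Lemma~\ref{lem:split} give
\[
\mu(X,X\vee Y)\leq\delta(X\wedge Y,Y)\leq\delta(X,X\vee Y).
\]
By (2) these are equalities, so $\ell$ is a length function. For $A\leq C$ and any $B$, it follows that $\ell$ takes the value $\ell(A)+\ell(B\wedge C)-\ell(A\wedge B)$ on both sides of the inequality $A\vee(B\wedge C)\leq(A\vee B)\wedge C$. Hence the two sides are equal, and $\mL$ is modular.

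$(3)\Rightarrow(2)$: Let $H\lessdot X$. Condition (U1) holds by modularity. If $j\in\mJ$, $j\leq X$ and $j\nleq H$, then $j\vee H=X$ and $j\wedge H=j_*$, so $f(j)=\ell(X)-\ell(H)>0$. Thus every cover is uniform and $\delta(A,B)=\ell(B)-\ell(A)$. Since $\ell$ is an $f$-bounded polymatroid, Lemma~\ref{lem:mu}(3) gives $\delta(A,B)\leq\mu(A,B)$, and the reverse inequality is in Lemma~\ref{lem:split}.
\end{proof}

In the situation of Theorem~\ref{thm:three}, the $f$-bounded polymatroids are those that satisfy $\rho(B)-\rho(A)\leq\ell(B)-\ell(A)$ for all $A\leq B$. These are Vertigan's real-valued \textbf{latroids} with length function $\ell$; see \cite{gs,vertigan}. An element $X$ is cyclic if and only if $\rho(X)-\rho(H)<\ell(X)-\ell(H)$ for all $H\lessdot X$.

\begin{corollary}\label{cor:latroid}
Let $\ell$ be a length function on a modular lattice of finite length. The latroids with length function $\ell$ correspond bijectively, through their cyclic flats, to the ranked lattices that satisfy (Z1)--(Z3) with $\delta(A,B)=\ell(B)-\ell(A)$.
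\end{corollary}

Taking $\ell$ to be the height, $\mL$ finite and $\lambda$ integer-valued, we recover the cryptomorphism of \cite{ad}, and in particular that of \cite{ab}. Taking $\ell=r\dim$ on a subspace lattice and $\lambda$ integer-valued, we obtain three axioms for the $(q,r)$-polymatroids of \cite{shiromoto}, with cyclic flats taken with respect to the constant weight $r$.

\subsection{Local Axioms}

Let $\mL$ be a finite complemented modular lattice, such as the lattice of subspaces of $\F_q^n$. Then $\mJ$ is the set of atoms, and $\mu(A,B)$ is the least total weight of a set of atoms whose join with $A$ is $B$. We now consider the natural weight, that is, the cyclic flats of \cite{bf}. In the following conditions, $a,b,c$ range over the atoms and $Z$ ranges over $\mZ$.
\begin{description}
\item[(A1)] If $a\leq Z$, then $f(a)\leq\lambda(Z)$. If $a\nleq0_\mZ$, then $f(a)>0$.
\item[(A2)] If $Z\vee a=Z\vee b\neq Z$ and $f(a)<f(b)$, then there is $Y\in\mZ$ with $Y\geq Z\vee a$ and $\lambda(Y)\leq\lambda(Z)+f(a)$.
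\item[(A3)] If $c\leq a\vee b$ and $f(c)>\max\{f(a),f(b)\}$, then there is $Y\in\mZ$ with $Y\geq a\vee b$ and $\lambda(Y)\leq f(a)+f(b)$.
\end{description}

\begin{theorem}\label{thm:local}
Let $\mL$ be a finite complemented modular lattice. A ranked lattice $(\mZ,\lambda)$ in $\mL$ is the ranked lattice of cyclic flats of a polymatroid with natural weight $f$ if and only if it satisfies (Z1)--(Z3) and (A1)--(A3).
\end{theorem}
\begin{proof}
Let $\rho$ be such a polymatroid. Then (Z1)--(Z3) hold, and (A1) holds because $f(a)=\rho(a)$ and $0_\mZ=\cl(\zero)$. In (A2), the cover $Z\lessdot Z\vee a$ is not uniform. By \eqref{eq:cyc}, $\cyc(Z\vee a)\neq Z$, so $Z\vee a$ is cyclic and we can take $Y=\cl(Z\vee a)$. In (A3), the element $a\vee b$ has height $2$. Suppose that $H\lessdot a\vee b$ is free of weight $t$. One of $a,b$ differs from $H$, so $t<f(c)$. This forces $H=c$ and $f(a)=f(b)=t$. But then $\rho(a\vee b)=f(c)+t>\rho(a)+\rho(b)$, contradicting (R3). So $a\vee b$ is cyclic and we can take $Y=\cl(a\vee b)$.

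For the converse, note that (A1) implies (Z5), since $j_*=\zero$ for all $j\in\mJ$. By Theorem~\ref{thm:main}, it remains to prove (Z4). Let $Z\in\mZ$ and $X\geq Z$ satisfy $\mu(Z,X)<\delta(Z,X)$. Choose atoms $a_1,\dots,a_k$, with $k$ as small as possible, such that
\[
X=Z\vee a_1\vee\dots\vee a_k,\qquad\sum_{i=1}^kf(a_i)=\mu(Z,X),\qquad f(a_1)\leq\dots\leq f(a_k).
\]
No $a_i$ lies below the join of $Z$ and the other chosen atoms. Hence $f(a_i)>0$ by (A1), and the elements $X_i:=Z\vee a_1\vee\dots\vee a_i$ form a chain of covers. This chain is not uniform, for otherwise its weight would be $\mu(Z,X)$. So there are an index $i$ and an atom $c\leq X_i$ with $c\nleq X_{i-1}$ and $f(c)\neq t:=f(a_i)$. Since $c$ can replace $a_i$, we have $f(c)>t$. Keep $i$ fixed, and let $s\in\{0,\dots,i-1\}$ be least such that some atom $c$ satisfies
\[
c\leq X_s\vee a_i,\qquad c\nleq X_{i-1},\qquad f(c)>t.
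\]
We fix such an atom $c$ and distinguish two cases.

\emph{Case 1: $s=0$.} Then $Z\vee c=Z\vee a_i\neq Z$. By (A2), there is $Z'\in\mZ$ with $Z'\geq Z\vee a_i$ and $\lambda(Z')\leq\lambda(Z)+t$. The atoms $a_p$ with $p\neq i$ show that $\mu(Z',Z'\vee X)\leq\mu(Z,X)-t$. So $Z'$ is as required in (Z4).

\emph{Case 2: $s\geq1$.} Let $P=X_{s-1}\vee a_i$. The atoms $c$ and $a_s$ are distinct and lie below $P\vee a_s$, which covers $P$. Neither lies below $P$, by the minimality of $s$ and of $k$. By modularity, $a:=(c\vee a_s)\wedge P$ is an atom, and $a\vee a_s=c\vee a_s$. Since $a_s\leq X_{i-1}$ and $c\nleq X_{i-1}$, we have $a\nleq X_{i-1}$. The minimality of $s$ now gives $f(a)\leq t$. As $f(a_s)\leq t<f(c)$, (A3) provides $Y\in\mZ$ with $Y\geq a\vee a_s$ and $\lambda(Y)\leq t+f(a_s)$. Let $Z'=Z\sqcup Y$. Then $Z'>Z$, and by (Z3),
\[
\lambda(Z')\leq\lambda(Z)+\lambda(Y)\leq\lambda(Z)+t+f(a_s).
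\]
Moreover, $X_{s-1}\vee a=P\geq a_i$. Hence the join of $Z'$ and the atoms $a_p$ with $p\notin\{s,i\}$ is $Z'\vee X$, so that $\mu(Z',Z'\vee X)\leq\mu(Z,X)-t-f(a_s)$. Again $Z'$ is as required.
\end{proof}

On a Boolean lattice, (A2) and (A3) are vacuous and we recover the theorem of Csirmaz \cite{csirmaz}. On subspace lattices both conditions are needed.

\begin{example}
Give the three points of $\F_2^2$ the weights $1,1,2$, and let $\mZ=\{\zero\}$ with $\lambda(\zero)=0$. All conditions of Theorem~\ref{thm:local} hold except (A3). Next, give one point $a$ of $\F_q^3$ the weight $1$ and all other points the weight $2$. Let $\mZ=\{\zero,Z\}$, where $Z$ is a $2$-dimensional space not containing $a$, with $\lambda(\zero)=0$ and $\lambda(Z)=3$. Then $\delta(\zero,Z)=4$, and all conditions hold except (A2).
\end{example}

\begin{corollary}\label{cor:poly}
On a finite complemented modular lattice, one can decide whether $(\mZ,\lambda)$ is the ranked lattice of cyclic flats of a polymatroid with natural weight $f$ using a number of lattice operations, additions and comparisons that is polynomial in $|\mZ|+|\mJ|$.
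\end{corollary}
\begin{proof}
By Theorem~\ref{thm:local}, it suffices to compute $\delta(A,B)$ for $A<B$ within this bound. For each positive value $t$ of $f$, let $P_t$ be the join of $A$ and all atoms $a\leq B$ with $f(a)\neq t$. A cover $H\lessdot B$ with $H\geq A$ is uniform of weight $t$ if and only if $H\geq P_t$. So if $P_t=B$ for all $t$, then $\delta(A,B)=\infty$. If $P_t<B$, we extend $P_t$ greedily by atoms to some $H\lessdot B$, and $\delta(A,B)=\delta(A,H)+t$ by Lemma~\ref{lem:jh}. This recursion stops after at most $|\mJ|$ steps.
\end{proof}

For $q$-polymatroids on $\F_q^n$ the test is polynomial in $|\mZ|$ and $q^n$, whereas the rank function has at least $q^{\lfloor n^2/4\rfloor}$ arguments.

\subsection{General Modular Lattices}

We now show that, unless $\mathrm{P}=\mathrm{NP}$, Corollary~\ref{cor:poly} fails without complements. Let $M_3=\{0,a,b,c,1\}$ be the lattice of subspaces of $\F_2^2$, and let $r$ be the polymatroid on $M_3$ with $r(a)=1$, $r(b)=r(c)=2$ and $r(1)=3$. Let $D$ be a finite directed graph without loops, with vertex set $V$. For $S\subseteq V$, let $N(S)$ be the set of heads of the arcs whose tail is in $S$. For $X\in M_3^V$, let $S(X):=\{v\in V\mid X_v\nleq b\}$. Define
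\[
\mL_D:=\{X\in M_3^V\mid X_w\geq b\text{ for all }w\in N(S(X))\},\qquad\rho_D(X):=\sum_{v\in V}r(X_v).
\]
Since $S(X\vee Y)=S(X)\cup S(Y)$ and $S(X\wedge Y)\subseteq S(X)\cap S(Y)$, the set $\mL_D$ is a sublattice of $M_3^V$. Hence it is modular, its operations are computed coordinatewise, and $\rho_D$ is a strictly increasing polymatroid on it.

For $x\in\{a,b,c\}$ and $v\in V$, let $j(x,v)$ be the least element of $\mL_D$ whose $v$-th coordinate is at least $x$. It has the entry $x$ at $v$, the entry $b$ on $N(\{v\})$ if $x\neq b$, and zeros elsewhere. Its only lower cover is obtained by replacing the entry at $v$ by $0$. Every element of $\mL_D$ is a join of such elements, so they are all the join-irreducibles and $|\mJ|=3|V|$. The natural weight of $\rho_D$ is $f_D(j(x,v))=r(x)$, and we use this weight for the rest of the section. We call an element \textbf{rigid} if it has no uniform lower cover.

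\begin{lemma}\label{lem:rigid}
The following hold in $\mL_D$.
\begin{enumerate}
\item[(1)] Every uniform cover $H\lessdot X$ has weight $\rho_D(X)-\rho_D(H)$.
\item[(2)] The map $X\mapsto S(X)$ is a bijection from the rigid elements to the sets $S\subseteq V$ with $S\subseteq N(S)$.
\item[(3)] If $X$ is rigid and $S=S(X)$, then $\mu(\zero,X)=\rho_D(X)=|S|+2|N(S)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Raising the coordinates one at a time, first all to $b$ and then all to $1$, gives a chain of length $2|V|$ in $\mL_D$. By modularity, all maximal chains of $\mL_D$ have this length, so each cover $H\lessdot X$ of $\mL_D$ is a cover of $M_3^V$. Let $v$ be the coordinate in which $H$ and $X$ differ. The join-irreducibles below $X$ and not below $H$ are the $j(x,v)$ with $x\leq X_v$ and $x\nleq H_v$. Hence the cover is uniform if and only if $H_v\in\{0,a\}$, and its weight is then $r(X_v)-r(H_v)$. This proves (1).

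Let $X\in\mL_D$ and $S=S(X)$. A uniform lower cover of $X$ arises by lowering a nonzero entry $X_v$, either from an atom to $0$ or from $1$ to $a$. The resulting vector lies in $\mL_D$ if and only if $v\notin N(S)$. So $X$ is rigid if and only if it vanishes outside $N(S)$. In that case $S\subseteq N(S)$, and $X$ has the entry $1$ on $S$ and the entry $b$ on $N(S)\setminus S$. Conversely, this recipe gives a rigid element for every $S$ with $S\subseteq N(S)$. This proves (2) and the formula for $\rho_D(X)$.

Finally, the elements $j(b,v)$ with $v\in N(S)$, followed by the elements $j(a,v)$ with $v\in S$, form a path from $\zero$ to $X$. Hence $\mu(\zero,X)\leq\rho_D(X)$, and equality holds by Lemma~\ref{lem:mu}(3).
\end{proof}

We use the following theorem of Karp \cite{karp}: given a graph and an integer $k$, it is NP-complete to decide whether some set of at most $k$ vertices meets every edge. The layered graph below is of the kind commonly used in reductions to minimum-label path problems.

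\begin{theorem}\label{thm:hard}
Given $D$ and a positive integer $K$, it is coNP-hard to decide whether $\mZ=\{\zero,\one\}$, with $\lambda(\zero)=0$ and $\lambda(\one)=K$, is the ranked lattice of cyclic flats of a polymatroid on $\mL_D$ with natural weight $f_D$.
\end{theorem}
\begin{proof}
Consider a graph with vertex set $U$ and edges $e_i$, $i\in\Z/m\Z$, where $m\geq2$. Let $\tau$ be the least size of a vertex cover, and let $0\leq k\leq|U|$. The vertices of $D$ are the elements of $U$ and the $2m$ pairs $(i,u)$ with $u\in e_i$. From $(i,u)$ there is an arc to $u$ and an arc to each of the two pairs $(i+1,u')$. There are no other arcs. Put $K=5m+2k+1$. Since all out-degrees are at most $3$, we have
\begin{equation}\label{eq:K}
\rho_D(j)\leq8<K<6m+3|U|=\rho_D(\one)\quad\text{for all }j\in\mJ.
\end{equation}

Let $\emptyset\neq S\subseteq N(S)$. Following arcs backwards within $S$, we see that $S$ contains a pair $(i,u)$ for every $i$. Hence $|S|\geq m$, and $N(S)$ consists of all $2m$ pairs together with a vertex cover. So $|S|+2|N(S)|\geq5m+2\tau$. Equality is attained by taking one pair $(i,u_i)$ for each $i$, with all $u_i$ in a fixed minimum vertex cover. By Lemma~\ref{lem:rigid}, the least value of $\rho_D$ on a nonzero rigid element is therefore $5m+2\tau$. We show that the required polymatroid exists if and only if $\tau>k$.

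Suppose that $\tau\leq k$, and let $X\neq\zero$ be rigid with $\rho_D(X)<K$. In any polymatroid $\rho$ with natural weight $f_D$, the element $X$ is cyclic and $\rho(X)\leq\mu(\zero,X)<K$. So $\cl(X)$ is a nonzero cyclic flat of rank less than $K$, and $\rho$ is not as required.

Suppose that $\tau>k$. The truncation $\rho:=\min\{\rho_D,K\}$ is a polymatroid. By \eqref{eq:K}, its natural weight is $f_D$ and $\rho(\one)=K$. Clearly, $\zero$ is a cyclic flat. So is $\one$, by Lemma~\ref{lem:rigid}(1), because $\rho(\one)-\rho(H)<\rho_D(\one)-\rho_D(H)$ for all $H\lessdot\one$. Any other flat $X$ has $\rho_D(X)<K<5m+2\tau$, so it is not rigid. It thus has a uniform lower cover, which is free by Lemma~\ref{lem:rigid}(1). Hence $\zero$ and $\one$ are the only cyclic flats of $\rho$.
\end{proof}

The same construction gives a statement that does not depend on any complexity assumption.

\begin{corollary}
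For every positive integer $s$, Theorem~\ref{thm:main} becomes false on some finite modular lattice if (Z4) is imposed only when $X$ is the join of $Z$ and at most $s$ join-irreducible elements.
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm:hard}, take $m>s$ and $k=|U|$, so that the required polymatroid does not exist. If $|S(X)|<m$, then no nonzero rigid element lies below $X$. Descending from $X$ along uniform covers therefore leads to $\zero$, and $\delta(\zero,X)=\rho_D(X)\leq\mu(\zero,X)$. This applies to every join of at most $s$ join-irreducibles, so the restricted form of (Z4) is vacuous. It also applies to $X=j_*$, so $\rho_\mZ(j_*)+f_D(j)\leq\rho_D(j)<K$, which is (Z5). Finally, (Z1) and (Z3) are trivial, and (Z2) holds since $0<K<\rho_D(\one)\leq\delta(\zero,\one)$.
\end{proof}

\section{Final Remarks}\label{sec:final}

If $\mL$ is finite, then all infima above are minima and Lemma~\ref{lem:attained} is not needed. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:latroid} then hold without change for ranks and weights in any totally ordered abelian group.

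Theorem~\ref{thm:main} does not bound the number of cyclic flats. In a lattice with few uniform covers most flats are cyclic, and the description is then not much shorter than the list of all flats.

On a finite modular lattice there is a choice of descriptions. Every polymatroid is bounded by a constant weight, and Corollary~\ref{cor:latroid} then describes it by three axioms. With the natural weight, recognition is easy on complemented lattices and hard in general. We do not know which of these two behaviours occurs for the lattice of submodules of $R^n$, where $R$ is a finite chain ring that is not a field.

\begin{thebibliography}{99}

\bibitem{ab}
G.~N. Alfarano and E.~Byrne.
\newblock The cyclic flats of a $q$-matroid.
\newblock arXiv:2204.02353, 2022.

\bibitem{ad}
G.~N. Alfarano and S.~Degen.
\newblock Latroids on Young's lattice.
\newblock arXiv:2611.15501, 2026.

\bibitem{birkhoff}
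G.~Birkhoff.
\newblock {\em Lattice Theory}.
\newblock American Mathematical Society, third edition, 1967.

\bibitem{bcf}
J.~E. Bonin, C.~Chun, and T.~Fife.
\newblock The natural matroid of an integer polymatroid.
\newblock arXiv:2209.03786, 2022.

\bibitem{bonin}
J.~E. Bonin and A.~de~Mier.
\newblock The lattice of cyclic flats of a matroid.
\newblock {\em Ann. Comb.}, 12(2):155--170, 2008.

\bibitem{brylawski}
T.~H. Brylawski.
\newblock An affine representation for transversal geometries.
\newblock {\em Stud. Appl. Math.}, 54(2):143--160, 1975.

\bibitem{bf}
E.~Byrne and A.~Fulcher.
\newblock The cyclic flats of $\mathcal{L}$-polymatroids.
\newblock arXiv:2312.05522, 2023.

\bibitem{csirmaz}
L.~Csirmaz.
\newblock Cyclic flats of a polymatroid.
\newblock {\em Ann. Comb.}, 24(4):637--648, 2020.

\bibitem{gj}
H.~Gluesing-Luerssen and B.~Jany.
\newblock Decompositions of $q$-matroids using cyclic flats.
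\newblock arXiv:2302.02260, 2023.

\bibitem{gorla}
E.~Gorla, R.~Jurrius, H.~H. L\'opez, and A.~Ravagnani.
\newblock Rank-metric codes and $q$-polymatroids.
\newblock {\em J. Algebr. Comb.}, 52:1--19, 2020.

\bibitem{gs}
E.~Gorla and F.~Salizzoni.
\newblock Latroids and code invariants.
\newblock arXiv:2503.03010, 2025.

\bibitem{karp}
R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{shiromoto}
K.~Shiromoto.
\newblock Codes with the rank metric and matroids.
\newblock {\em Des. Codes Cryptogr.}, 87(8):1765--1776, 2019.

\bibitem{sims}
J.~A. Sims.
\newblock {\em Some Problems in Matroid Theory}.
\newblock PhD thesis, University of Oxford, 1980.

\bibitem{stanley}
R.~P. Stanley.
\newblock Modular elements of geometric lattices.
\newblock {\em Algebra Universalis}, 1:214--217, 1971.

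\bibitem{vertigan}
D.~Vertigan.
\newblock Latroids and their representation by codes over modules.
\newblock {\em Trans. Amer. Math. Soc.}, 356(10):3841--3868, 2004.

\bibitem{wild}
M.~Wild.
\newblock On rank functions of lattices.
\newblock {\em Order}, 22:357--370, 2005.

\end{thebibliography}

\end{document}
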